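\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbf{R}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\QQ{\mathbf{Q}}
\newcommand\PP{\mathbf{P}}
\newcommand\aess{\alpha_{\operatorname{ess}}}
\newcommand\cS{\mathcal{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\cF{\mathcal{F}}
\newcommand\cU{\mathcal{U}}
\newcommand\cC{\mathcal{C}}
\newcommand\SL{\operatorname{SL}}

\title[Quadratic forms and local distribution]{Binary quadratic forms and local distribution on a toric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
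We give a short elementary proof of Z.~Huang's theorem on the local distribution of rational points on the toric surface $Y_3$. Each rational point near the centre of the zoom is encoded by a binary quadratic form, whose determinant stays bounded at the critical scale. The limit measure is then a finite sum of Jacobians on every bounded set, and the thin set corresponds to the reducible forms. The logarithmic saving in the error term becomes a power saving.

\medskip
\noindent\textsc{R\'esum\'e.} Nous donnons une preuve courte et \'el\'ementaire du th\'eor\`eme de Z.~Huang sur la distribution locale des points rationnels de la surface torique $Y_3$, en codant chaque point par une forme quadratique binaire. Le terme d'erreur gagne une puissance de la hauteur.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
The conjectures of Batyrev and Manin \cite{BM} and of Peyre \cite{Peyre} describe how the rational points of height at most $B$ spread over a variety. Pagelot \cite{Pagelot} asked what one sees in a window of radius $B^{-1/r}$ around a fixed point. The answer depends on the position of $r$ relative to two numbers: the approximation constant $\alpha$ of McKinnon and Roth \cite{MR}, and its generic counterpart $\aess$. The value $r=\aess$ is called \emph{critical}.

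Huang studied the critical zoom on three toric surfaces \cite{H1,H2,H3}. In \cite{H3} he treats the surface $Y_3$, the blow-up of $\PP^1\times\PP^1$ in three torus-fixed points, and obtains a limit measure once a Zariski dense thin set has been discarded. Our purpose is to give a simpler proof of that result.

\subsection{Main results}
Let $[x:y]\times[s:t]$ be the coordinates on $\PP^1\times\PP^1$. Around $Q=[1:1]\times[1:1]$ we use the chart $(w,z)=(x/y-1,\,s/t-1)$. Let $l_1,l_2,l_3$ be the curves $x=y$, $s=t$, $xs=yt$, and put
\[
Z=l_1\cup l_2\cup l_3,\qquad U=Y_3\setminus Z,
\]
\[
M=\{(w,z)\in\QQ^2:\ -(w+z+wz)\text{ is a non-zero square}\},\qquad V=U(\QQ)\setminus M.
\]
Heights are anticanonical. The constants $\alpha,\aess$ and the zoom measures $\delta_{\,\cdot\,,Q,B,r}$ are defined in \S\ref{se:zoom}. We prove both main theorems of \cite{H3}; the second is the substantial one.

\begin{theorem}[{\cite[Th\'eor\`eme 1.4]{H3}}]\label{th:one}
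One has $\alpha(Q,Y_3)=2$ and $\aess(Q)=\frac52$. The first value is attained on each $l_i$, and these curves are locally accumulating. The second is attained on infinitely many rational curves with a node at $Q$, and on infinitely many with a cusp at $Q$.
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`eme 1.5]{H3}}]\label{th:two}
The following limits hold vaguely as $B\to\infty$.
\begin{enumerate}
\item If $2\leqslant r<\frac52$, then $B^{-(1-1/r)}\delta_{Y_3,Q,B,r}$ tends to a measure $\delta_r$ carried by the tangent lines to $Z$ at $Q$.
\item The set $Z(\QQ)$ is thin of type I, the set $M$ is thin of type II, and $B^{-1/5}\delta_{V,Q,B,5/2}$ tends to a non-zero measure $\delta_{5/2}$ that has a density with respect to Lebesgue measure on $\RR^2$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:count} gives the density of $\delta_{5/2}$ and the rate of convergence $B^{-1/180}$. The rate in \cite[Th\'eor\`eme 7.6]{H3} is $(\log\log B)^{5/6}(\log B)^{-(2-\sqrt2)/6}$.

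\subsection{Method and analytic tools}

\subsubsection{A quadratic form attached to each point}
In \cite{H3} the points are parametrised by a pencil of nodal curves and sorted according to a family of Pell--Fermat equations. A descent and three rounds of M\"obius inversion then lead to quadratic congruences. This is carried out in one of four regions of the plane, and sketched for the other three.

We replace all these steps by one substitution:
\[
(m,n,k)=\frac{(xy,\ yt,\ st)}{\gcd(xy,\ yt,\ st)} .
\]
In the critical zoom the integers $x-y$, $s-t$ and $mk-n^2$ are bounded. Once they are fixed, the point is recovered from $(m,n,k)$ by solving two linear equations, and its position is an explicit function of $(m,n/m)$. Every coprimality condition becomes a congruence on $(m,n,k)$ to a fixed modulus, so none has to be removed. All regions are treated together.

The idea of reducing the problem to roots of quadratic congruences is Huang's, as is the set $M$. The boundedness just mentioned is also implicit in his upper bound $O(B^{1/5+\varepsilon})$ \cite[Propositions 4.2 and 4.4]{H3}: in the notation used there, $(m,n,k)=(f_1g_1,f_1f_2e_1,f_2g_2)$. What we add is that this triple is an exact parameter, from which the asymptotic formula can be read off.

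\subsubsection{Forms of given determinant}
It remains to show that $(m,n/m)$ is uniformly distributed when $mk-n^2$ is fixed and $(m,n,k)$ lies in given residue classes. Results of this kind are classical. We follow Hooley's method for quadratic polynomials \cite{Hooley1}, in the group-theoretic form found in \cite{Toth,Ngo}; spectral and dynamical methods give finer information \cite{Good,MW,Krishnan}. Any power saving is enough here, so Kloosterman's fourth-moment argument \cite{Kl} can replace Weil's bound, and we give the whole proof.

Thus Hooley's theorem on general polynomial congruences \cite{Hooley2} and the Dedekind zeta functions used in \cite{H3} are not needed, nor is any result of \cite{H3}. Beyond elementary number theory, we quote only the finiteness of the class number of binary forms, the solubility of Pell's equation, and the Erd\H{o}s--Tur\'an inequality.

\subsection{Organisation of the text}
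Sections \ref{se:zoom} and \ref{se:geometry} contain the definitions and the formula for the height. The parametrisation is in \S\ref{se:param}. Theorem \ref{th:one} and Theorem \ref{th:two}\,(1) are deduced in \S\ref{se:constants}, and Theorem \ref{th:two}\,(2) in \S\S\ref{se:thin}--\ref{se:count}. Appendix \ref{se:appendix}, which is independent of the rest, proves the equidistribution of forms.

\subsection{Notation}
We write $e(\theta)=\exp(2\pi i\theta)$, $\varphi$ for Euler's function, $d_3(c)$ for the number of ordered factorisations of $c$ into three positive integers, $|I|$ for the length of an interval, and $\mathbf 1_R$ for the indicator function of $R$. The function
\[
\Delta(w,z)=|wz|\,|w+z|^{1/2}
\]
is homogeneous of degree $\frac52$.

\section{Approximation constants and the zoom operation}\label{se:zoom}
Let $\varrho(P)=(w,z)$ be the chart above, which identifies the real tangent space at $Q$ with $\RR^2$. Let $d(P)=\max(|w|,|z|)$, and let $H$ be the height of \S\ref{se:geometry}.

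For a constructible set $Y\subseteq Y_3$, the \emph{approximation constant} $\alpha(Q,Y)$ is the supremum of the $\gamma>0$ such that $H(P)d(P)^\gamma\gg1$ for all $P\in Y(\QQ)\setminus\{Q\}$ near $Q$. The \emph{essential constant} $\aess(Q,Y)$ is the supremum of $\alpha(Q,Y')$ over the dense constructible subsets $Y'$ of $Y$. We put $\aess(Q)=\aess(Q,Y_3)$, and call $Y$ \emph{locally accumulating} if $\aess(Q,Y)<\aess(Q)$.

For a set $Y$ of rational points, or the rational points of a subvariety $Y$, the \emph{zoom measure} is
\[
\delta_{Y,Q,B,r}(f)=\sum_{P\in Y,\ H(P)\leqslant B}f\bigl(B^{1/r}\varrho(P)\bigr),
\]
the sum being over points of the chart. Vague convergence means convergence for each continuous $f$ with compact support.

\section{Geometry and height on $Y_3$}\label{se:geometry}
The three points blown up are $[1:0]\times[1:0]$, $[0:1]\times[1:0]$ and $[1:0]\times[0:1]$. The anticanonical sections are spanned by
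\begin{equation}\label{eq:sections}
x^2st,\quad y^2st,\quad t^2xy,\quad s^2xy,\quad xyst,\quad y^2t^2 .
\end{equation}
As in \cite{H3}, $H(P)$ is the largest absolute value of these integers divided by their greatest common divisor. Near $Q$ we always take $x,y,s,t$ positive, with $\gcd(x,y)=\gcd(s,t)=1$.

\begin{lemma}\label{le:height}
Near $Q$ one has $H(P)=\bigl(1+O(d(P))\bigr)\,y^2t^2/\gcd(xy,yt,st)$.
\end{lemma}

\begin{proof}
Each monomial in \eqref{eq:sections} equals $(1+O(d(P)))y^2t^2$. The first two have gcd $st$ and the next two have gcd $xy$, so the gcd of all six is $\gcd(xy,st,y^2t^2)$. If a prime $p$ divides $y$, then $v_p(xy)\leqslant v_p(yt)$. If it divides $t$, then $v_p(st)\leqslant v_p(yt)$. Hence $y^2t^2$ may be replaced by $yt$ in this gcd.
\end{proof}

We have $(s,t)=(1,1)$ on $l_2$ and $(s,t)=(y,x)$ on $l_3$. So \eqref{eq:sections} gives
\begin{equation}\label{eq:lines}
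H=\max(x,y)^2\ \text{ on $l_2$ and $l_3$},\qquad\text{and likewise}\quad H=\max(s,t)^2\ \text{ on }l_1 .
\end{equation}

It is convenient to straighten $l_3$ by a second chart, which agrees with $\varrho$ to first order:
\[
\varrho^*(P)=(w,z^*),\qquad z^*=z(1+w).
\]
Since $1+w+z^*=xs/yt$, the equation of $Z$ in this chart is $\Delta=0$. Let $\cN$ be the set of $P\in U(\QQ)$ with $|w|,|z^*|<\frac12$. Both $x/y$ and $s/t$ are positive on $\cN$.

\section{Parametrisation by quadratic forms}\label{se:param}
To a point $P\in\cN$ we attach its \emph{form} and its \emph{type}:
\[
(m,n,k)=\frac{(xy,yt,st)}{\gcd(xy,yt,st)},\qquad \tau=(a,b,D)=(x-y,\ s-t,\ mk-n^2).
\]
From the definitions,
\begin{equation}\label{eq:basic}
\frac mn=\frac xt,\qquad \frac kn=\frac sy,\qquad w=\frac ay,\qquad z^*=\frac{bx}{ty},\qquad w+z^*=\frac D{n^2}.
\end{equation}
In particular $abD\neq0$.

Now let $\tau=(a,b,D)$ be any triple of non-zero integers. Put $\lambda_\tau=|ab|\,|D|^{1/2}\geqslant1$. On the open sector
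\[
\Omega_\tau=\{(w,z)\in\RR^2:\ aw>0,\ bz>0,\ D(w+z)>0\},
\]
which may be empty, define
\[
\Phi_\tau(w,z)=(\xi,\theta)=\left(\frac{az}{bw}\sqrt{\frac{D}{w+z}},\ \frac{bw}{az}\right).
\]
This map is injective, because $(\xi,\theta)$ determines $w/z$ and $w+z\neq0$. From $d\xi\wedge d\theta=d(\xi\theta)\wedge(dw/w-dz/z)$ we get
\begin{equation}\label{eq:jacobian}
|\operatorname{Jac}\Phi_\tau|=\frac{|D|^{1/2}}{2|w+z|^{3/2}}\left|\frac1w+\frac1z\right|=\frac{|D|^{1/2}}{2\Delta(w,z)} .
\end{equation}
So $\Phi_\tau$ is a diffeomorphism onto an open subset of $(0,\infty)^2$.

Finally, let $\cS_\tau$ be the set of primitive $(m,n,k)\in\ZZ^3$ with $mk-n^2=D$ for which
\begin{equation}\label{eq:yt}
y=\frac{n(an+bm)}D,\qquad t=\frac{n(ak+bn)}D
\end{equation}
are integers satisfying $\gcd(a,y)=\gcd(b,t)=1$. \emph{Among the solutions of $mk-n^2=D$, membership of $\cS_\tau$ depends only on $(m,n,k)$ modulo $abD$.} Indeed, this class determines whether $y,t$ are integers, and then determines them modulo $ab$; and any common factor of $m,n,k$ divides $D$.

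\begin{proposition}\label{po:param}
If $P\in\cN$ has type $\tau$, then its form lies in $\cS_\tau$, and
\begin{gather}
(m,n/m)=\Phi_\tau(\varrho^*(P)),\label{eq:position}\\
H(P)\,\Delta(\varrho^*(P))=\lambda_\tau\bigl(1+O(d(P))\bigr),\label{eq:height}
\end{gather}
with an absolute implied constant. Conversely, every $(m,n,k)\in\cS_\tau$ with $m>0$ and $(m,n/m)\in\Phi_\tau\bigl(\Omega_\tau\cap(-\frac12,\frac12)^2\bigr)$ is the form of exactly one point of $\cN$ of type $\tau$.
\end{proposition}

\begin{proof}
The first two relations in \eqref{eq:basic} can be written
\begin{equation}\label{eq:linear}
mt=n(y+a),\qquad ky=n(t+b).
\end{equation}
Since $D\neq0$, this linear system in $y,t$ is equivalent to \eqref{eq:yt}. Hence the form of $P$ lies in $\cS_\tau$. By \eqref{eq:basic} we have $\varrho^*(P)\in\Omega_\tau$, $bw/(az^*)=t/x=n/m$ and $D/(w+z^*)=n^2$, which proves \eqref{eq:position}. We also have
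\[
\Delta(\varrho^*(P))=\frac xy\cdot\frac{\lambda_\tau}{ytn},
\]
while $H(P)=(1+O(d(P)))\,ytn$ by Lemma \ref{le:height}. This proves \eqref{eq:height}.

For the converse, write $(m,n/m)=\Phi_\tau(w,z^*)$ with $|w|,|z^*|<\frac12$. Then $n>0$, $n^2=D/(w+z^*)$ and $m/n=az^*/(bw)$. The only candidate for $P$ is given by \eqref{eq:yt}, $x=y+a$ and $s=t+b$. These are integers with $\gcd(x,y)=\gcd(s,t)=1$. Moreover
\[
y=\frac{n^2}D\Bigl(a+\frac{az^*}w\Bigr)=\frac aw>0,\qquad x=y(1+w)>0,\qquad mk=n^2(1+w+z^*)>0 .
\]
By \eqref{eq:linear}, $t$ and $s$ are positive and $(xy:yt:st)=(m:n:k)$. Finally, $\varrho^*(P)=(a/y,\,bm/(ny))=(w,z^*)$. So $P$ lies in $\cN$ and has the required form and type.
\end{proof}

\section{Deduction of the approximation constants, and the zoom for $r<\frac52$}\label{se:constants}

\subsection{Approximation constants}
Since $\lambda_\tau\geqslant1$ and $\Delta(\varrho^*(P))\ll d(P)^{5/2}$, formula \eqref{eq:height} gives
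\begin{equation}\label{eq:liouville}
H(P)\,d(P)^{5/2}\gg1\qquad\text{for $P\in U(\QQ)$ near $Q$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:one}]
By \eqref{eq:lines}, near $Q$ we have $Hd^2\asymp(x-y)^2$ on $l_2$ and $l_3$, and $Hd^2\asymp(s-t)^2$ on $l_1$. Hence $\alpha(Q,l_i)=\aess(Q,l_i)=2$. With \eqref{eq:liouville}, this shows that $\alpha(Q,Y_3)=2$, that $\aess(Q)\geqslant\frac52$, and that the $l_i$ are locally accumulating.

Apply Proposition \ref{po:param} with $\tau=(-1,-1,-1)$. Every solution of $n^2-mk=1$ in positive integers is the form of a point of $\cN$ with
\[
w+z^*=-\frac1{n^2},\qquad \frac mn=\frac{(1+w)z}w,\qquad \frac kn=\frac{(1+z)w}z .
\]
Suppose that $n\to\infty$ and $n/m\to\theta\in(0,\infty)$. Then these points tend to $Q$ in the direction $w/z=\theta$, and $Hd^{5/2}\asymp1$ by \eqref{eq:height}. Here are two families of such sequences, indexed by an integer $j\geqslant1$.
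\begin{itemize}
\item For $j$ not a square, take $(m,n,jm)$ with $n^2-jm^2=1$. Then $\theta=\sqrt j$, and the points lie on the nodal curve $w^2-jz^2+wz(w-jz)=0$.
\item For any $j$, take $(m,\,jm+1,\,j^2m+2j)$ with $m\geqslant1$. Then $\theta=j$. As $k-2jn+j^2m=0$, the points lie on the cuspidal curve $(w-jz)^2+wz(w+j^2z)=0$.
\end{itemize}
In each equation the quadratic and cubic parts are coprime, so these curves are irreducible and rational. They meet $Z$ in finitely many points, so by \eqref{eq:liouville} their approximation constant is exactly $\frac52$. Lastly, a proper closed subset of $Y_3$ has finitely many tangent directions at $Q$. Its complement therefore contains the tail of one of our sequences, whence $\aess(Q)\leqslant\frac52$.
\end{proof}

\subsection{The zoom for $2\leqslant r<\frac52$}
This case reduces to Pagelot's count on the projective line \cite{Pagelot} (see also \cite[Th\'eor\`eme A.1]{H2}), which we redo.

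\begin{proof}[Proof of Theorem \ref{th:two}\,(1)]
If $H(P)\leqslant B$ and $d(P)\ll B^{-1/r}$, then \eqref{eq:liouville} forces $P\in Z$ once $B$ is large. Put
\[
L=B^{1/2},\qquad A=B^{1/2-1/r},\qquad \psi(u)=u^{-2}\sum_{1\leqslant a\leqslant|u|}\varphi(a).
\]
Fix $\xi>0$ and a sign. We count the points of $l_2$, or of $l_3$, with $H\leqslant B$ and $0<\pm B^{1/r}w\leqslant\xi$. Write $w=\pm a/y$ in lowest terms. By \eqref{eq:lines} the conditions are $y\geqslant aL/(\xi A)$ and $\max(y,y\pm a)\leqslant L$. The number of points is therefore
\[
\sum_{1\leqslant a\leqslant\xi A}\left(\frac{\varphi(a)}aL\Bigl(1-\frac a{\xi A}\Bigr)+O(a)\right)=AL\int_0^\xi\psi(Au)\,du+O_\xi(A^2).
\]
Here $AL=B^{1-1/r}$ and $A=o(L)$. If $r=2$, then $A=1$. If $r>2$, then $A\to\infty$, and $\psi$ is bounded with limit $3/\pi^2$ at infinity. The curve $l_1$ is symmetric to $l_2$, and $z=-w+O(w^2)$ on $l_3$. So the limit exists and equals
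\[
\delta_r(f)=\int_\RR\bigl(f(0,u)+f(u,0)+f(u,-u)\bigr)\psi_r(u)\,du,
\]
where $\psi_2=\psi$ and $\psi_r=3/\pi^2$ for $r>2$.
\end{proof}

\section{The thin set}\label{se:thin}
A set of rational points is thin of \emph{type I} if it is not Zariski dense. It is thin of \emph{type II} if it lies in the image of the rational points of an integral variety under a dominant, generically finite morphism with no rational section \cite[\S3.1]{Serre}.

Clearly $Z(\QQ)$ is of type I. The set $M$ is of type II: it lifts to the double cover $\zeta^2=-(w+z+wz)$, and the right-hand side is not a square in $\QQ(w,z)$. By \eqref{eq:basic}, $w+z+wz=D/n^2$. Hence
\begin{equation}\label{eq:thin}
\text{a point of $\cN$ of type $(a,b,D)$ lies in $V$ if and only if $-D$ is not a square.}
\end{equation}
We call such types \emph{admissible}. They are those for which the quadratic form $mu_1^2+2nu_1u_2+ku_2^2$ is irreducible over $\QQ$.

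\section{Counting approximants}\label{se:count}

\subsection{The limit measure}
Let $\tau$ be admissible. Proposition \ref{po:equi}, with $N=3|abD|$, provides a constant $\kappa_\tau\geqslant0$ such that
\begin{equation}\label{eq:equi}
\#\{(m,n,k)\in\cS_\tau:\ 0<m\leqslant X,\ n/m\in J\}=\kappa_\tau|J|X+O_\tau(X^{11/12})
\end{equation}
for all $X\geqslant1$ and all intervals $J$ with $|J|\leqslant1$. Changing the sign of $a$ or of $b$ replaces $\cS_\tau$ by its image under $n\mapsto-n$, and so does not change $\kappa_\tau$. Also $\kappa_{(1,1,D)}>0$, because $(1,0,D)\in\cS_{(1,1,D)}$. Define
\[
E_\pm(u)=\frac12\sum_{\substack{\tau=(a,b,D)\text{ admissible}\\ a,\,b,\,\pm D>0,\ \ \lambda_\tau\leqslant u}}\kappa_\tau\,|D|^{1/2}.
\]
The sums are finite. Thus $E_+$ and $E_-$ are non-decreasing step functions, zero for $u<1$ and positive for $u\geqslant\sqrt2$.

\begin{theorem}\label{th:count}
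Let $R\subset\RR^2$ be bounded and convex, and let $f$ be a Lipschitz function on $\RR^2$. Then, as $B\to\infty$,
\[
\delta_{V,Q,B,5/2}(f\mathbf 1_R)=B^{1/5}\left(\int_Rf(w,z)\,\frac{E_\pm(\Delta(w,z))}{\Delta(w,z)}\,dw\,dz+O_{f,R}\bigl(B^{-1/180}\bigr)\right),
\]
where $\pm$ is the sign of $w+z$.
\end{theorem}

A continuous function with compact support is a uniform limit of Lipschitz functions supported in a fixed disc. So Theorem \ref{th:count} and \S\ref{se:thin} prove Theorem \ref{th:two}\,(2).

\subsection{Proof of Theorem \ref{th:count}}
Put $T=B^{1/5}$ and $\eta=T^{-1/36}$, and suppose that $T$ is large. All the points counted then lie in $\cN$.

\subsubsection*{Finiteness of the types}
For $P\in\cN$ of type $\tau$, put $p=T^2\varrho^*(P)$. As long as $p$ or $T^2\varrho(P)$ stays in a bounded set, the definition of $\varrho^*$ and \eqref{eq:height} give
\begin{equation}\label{eq:zoomed}
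T^2\varrho(P)=p+O(T^{-2}),\qquad \frac{H(P)}B=\frac{\lambda_\tau}{\Delta(p)}\bigl(1+O(T^{-2})\bigr).
\end{equation}
Hence the points counted have $\lambda_\tau\ll_R1$. By this and \eqref{eq:thin}, we have to sum over a finite set of admissible types, independent of $B$. Fix one of them.

\subsubsection*{The threshold condition}
Choose $C$ such that $|p|\leqslant C-1$ on $R$, and put
\begin{gather*}
R_\tau=\{p\in R\cap\Omega_\tau:\ \Delta(p)\geqslant\lambda_\tau\},\\
K=\{p\in\Omega_\tau:\ |p|\leqslant C,\ \Delta(p)\geqslant\tfrac12\},\qquad \cC=K\cap\bigl(\partial R\cup\{\Delta=\lambda_\tau\}\bigr).
\end{gather*}
The set $K$ is compact, because $\Delta$ vanishes on $\partial\Omega_\tau$. So $\Phi_\tau$ is bi-Lipschitz on a neighbourhood of $K$. The set $\cC$ contains $\partial R_\tau$ and lies in finitely many arcs of finite length. By \eqref{eq:zoomed} and the homogeneity of $\Delta$,
\begin{equation}\label{eq:threshold}
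\bigl(H(P)\leqslant B\ \text{ and }\ T^2\varrho(P)\in R\bigr)\iff p\in R_\tau,
\end{equation}
unless $p$ is within $O(T^{-2})$ of $\cC$.

\subsubsection*{The count}
Formula \eqref{eq:position} gives $\Phi_\tau(p)=(m/T,\,n/m)$. So, by Proposition \ref{po:param}, the map $P\mapsto\Phi_\tau(p)$ is a bijection from the points of type $\tau$ with $p\in K$ onto $\Lambda\cap\Phi_\tau(K)$, where
\[
\Lambda=\{(m/T,\ n/m):\ (m,n,k)\in\cS_\tau,\ m>0\}.
\]
Tile the plane by half-open squares of side $\eta$. By \eqref{eq:equi}, applied to two values of $X\asymp T$, each square near $\Phi_\tau(K)$ contains
\[
\kappa_\tau\eta^2T+O(T^{11/12})=\eta^2T\bigl(\kappa_\tau+O(\eta)\bigr)
\]
points of $\Lambda$.

There are $O(1/\eta)$ squares within distance $\eta$ of $\Phi_\tau(\cC)$. They have total area $O(\eta)$, contain $O(\eta T)$ points of $\Lambda$, and account for all the exceptions to \eqref{eq:threshold}. Any other square is either disjoint from $\Phi_\tau(R_\tau)$ or contained in it. In the latter case $f\circ\Phi_\tau^{-1}$ varies by $O(\eta)$ on the square. Since $f(T^2\varrho(P))=f(p)+O(T^{-2})$, the points of type $\tau$ contribute
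\[
\kappa_\tau T\int_{\Phi_\tau(R_\tau)}f\circ\Phi_\tau^{-1}\,d\xi\,d\theta+O(\eta T)
=\frac{\kappa_\tau|D|^{1/2}}2\,T\int_{R_\tau}\frac f\Delta\,dw\,dz+O(\eta T),
\]
by \eqref{eq:jacobian}. A point $(w,z)\in R$ lies in $R_\tau$ exactly when $a,b,D$ have the signs of $w,z,w+z$ and $\lambda_\tau\leqslant\Delta(w,z)$. Summing over $\tau$ therefore gives the stated main term, and $\eta=B^{-1/180}$. \qed

\begin{remark*}
Taking $f=1$ and $R$ a trapezium recovers \cite[Th\'eor\`eme 7.6]{H3}. The formulas for the other regions \cite[Th\'eor\`emes 7.15 and 7.16]{H3} follow by taking $R$ inside the corresponding sector, since $w+z+wz$ has the sign of $w+z$ at every point counted when $B$ is large. Those two statements are worded for continuous $f$, but their error terms must be read with some regularity on $f$. Indeed, the zoom measures are atomic and their limit is non-zero and absolutely continuous, so by the uniform boundedness principle no rate can hold for all continuous $f$.
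\end{remark*}

\appendix
\section{Equidistribution of quadratic forms, after Kloosterman and Hooley}\label{se:appendix}

\begin{proposition}\label{po:equi}
Let $D$ be an integer such that $-D$ is not a square, and let $N\geqslant3$. Let $\cS$ be the set of integer solutions of $mk-n^2=D$ lying in a prescribed set of residue classes modulo $N$. There is a constant $\kappa\geqslant0$ such that
\[
\#\{(m,n,k)\in\cS:\ 0<m\leqslant X,\ n/m\in J\}=\kappa|J|X+O_{D,N}(X^{11/12})
\]
for all $X\geqslant1$ and all intervals $J$ with $|J|\leqslant1$. If $\cS$ contains a triple with $m>0$, then $\kappa>0$.
\end{proposition}

\subsection{An exponential sum}
In a fraction with denominator $\pm c$, we write $\bar x$ for an inverse of $x$ modulo $c$.

\begin{lemma}[Kloosterman]\label{le:kloosterman}
Let $c$ be a positive multiple of $N$, let $h$ be a non-zero integer and let $I$ be a bounded interval. For every $\varepsilon>0$,
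\[
\sum_{\substack{x\in I,\ \gcd(x,c)=1\\ x\equiv1\bmod N}}e\Bigl(\frac{h\bar x}c\Bigr)\ll_\varepsilon|h|^{1/4}\Bigl(1+\frac{|I|}c\Bigr)c^{3/4+\varepsilon}.
\]
\end{lemma}

\begin{proof}
Let $S(j,h)=\sum_xe((jx+h\bar x)/c)$, summed over the units modulo $c$. By orthogonality, $\sum_{j,h\bmod c}|S(j,h)|^4=c^2\nu$, where $\nu$ counts the quadruples of units with
\[
x_1+x_2\equiv x_3+x_4,\qquad \bar x_1+\bar x_2\equiv\bar x_3+\bar x_4\pmod c.
\]
Multiplying the second congruence by $x_1x_2x_3x_4$ and eliminating $x_4$ gives
\[
(x_1+x_2)(x_1-x_3)(x_2-x_3)\equiv0\pmod c .
\]
The residues $y_1,y_2,y_3$ of the three factors leave at most two choices for $(x_1,x_2,x_3)$. If $c\mid y_1y_2y_3$, there is a factorisation $c=c_1c_2c_3$ with $c_i\mid y_i$, and each factorisation accounts for $c^2$ triples of residues. Thus $\nu\leqslant2d_3(c)c^2$.

For every unit $g$ we have $S(j,h)=S(j\bar g,hg)$, and $hg$ takes at least $\varphi(c)/|h|$ values modulo $c$. Therefore, for all $j$,
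\[
|S(j,h)|^4\leqslant\frac{2|h|\,d_3(c)\,c^4}{\varphi(c)}\ll_\varepsilon|h|\,c^{3+\varepsilon}.
\]
Now cut $I$ into $O(1+|I|/c)$ intervals of length less than $c$. On $\ZZ/c\ZZ$, the indicator function of each is a combination of the characters $e(jx/c)$ whose coefficients have total absolute value $O(\log2c)$. The indicator function of $x\equiv1\bmod N$ is an average of such characters. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{po:equi}}

\subsubsection*{From forms to vectors}
Identify $(m,n,k)$ with the form $q(u)=mu_1^2+2nu_1u_2+ku_2^2$, and let $q(u,v)$ be the symmetric bilinear form with $q(u,u)=q(u)$. If a matrix $g$ has columns $u,v$, then
\[
q\circ g=\bigl(q(u),\,q(u,v),\,q(v)\bigr).
\]
The group $\Gamma=\{g\in\SL_2(\ZZ):g\equiv1\bmod N\}$ preserves $\cS$. It has finite index in $\SL_2(\ZZ)$, and it is torsion-free since $N\geqslant3$. The integral forms of determinant $D$ fall into finitely many $\SL_2(\ZZ)$-classes \cite{Buell}, so $\cS$ is a finite union of $\Gamma$-orbits. It suffices to treat the orbit of one form $q$. Let $\Gamma_q$ be its stabiliser.

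If $q$ is definite, then $\Gamma_q$ is finite, hence trivial, and we put $\cF=\{u\in\RR^2:q(u)>0\}$.

If $q$ is indefinite, write $q=L_1L_2$ with real linear forms. The elements of $\Gamma_q$ act by $(L_1,L_2)\mapsto(\sigma L_1,\sigma^{-1}L_2)$, where $\sigma$ runs over a discrete torsion-free subgroup of $\RR^\times$. As $-D$ is not a square, Pell's equation gives an automorph of $q$ of infinite order \cite{Buell}, and a power of it lies in $\Gamma$. So this subgroup is generated by some $\sigma_0$ with $|\sigma_0|>1$, and we put $\cF=\{u:1\leqslant L_1(u)/L_2(u)<\sigma_0^2\}$.

In both cases $\Gamma_q$ acts freely on $\{q>0\}$, the cone $\cF$ is a fundamental domain, and $q(u)\asymp|u|^2$ on $\cF$. Hence each form in the orbit with $0<m\leqslant X$ equals $q\circ g$ for exactly one $g\in\Gamma$ whose first column lies in
\[
\cU=\{u\in\cF\cap\ZZ^2:\ q(u)\leqslant X,\ \gcd(u_1,u_2)=1,\ u\equiv(1,0)\bmod N\}.
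\]
Let $A$ be the area of $\{u\in\cF:q(u)\leqslant1\}$. It is positive unless $q$ is negative definite. The usual count of primitive lattice points, with $\mu$ the M\"obius function, gives
\begin{equation}\label{eq:U}
\#\cU=\sum_{\substack{j\ll\sqrt X\\ \gcd(j,N)=1}}\mu(j)\left(\frac{AX}{j^2N^2}+O\Bigl(\frac{\sqrt X}j\Bigr)\right)=N\kappa_qX+O\bigl(\sqrt X\log2X\bigr),
\end{equation}
where $\kappa_q=AN^{-3}\prod_{p\nmid N}(1-p^{-2})$.

\subsubsection*{The second column}
Each $u\in\cU$ is the first column of a matrix of $\Gamma$. If $u_2=0$, then $u=(1,0)$ and this is clear. Otherwise take for $v_2$ an inverse of $u_1$ modulo $Nu_2$, and put $v_1=(u_1v_2-1)/u_2$. The second column $v$ is unique up to adding multiples of $Nu$. So, for fixed $u$, the number $n/(Nm)=q(u,v)/(Nq(u))$ runs exactly once through a class $\theta(u)\in\RR/\ZZ$. Since $|J|<N$, the number we want is
\begin{equation}\label{eq:wanted}
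\#\{u\in\cU:\ \theta(u)\in N^{-1}J\bmod1\}.
\end{equation}
When $u_2\neq0$ we have $v=(v_2/u_2)u-(1/u_2,0)$. This gives Hooley's identity
\[
\theta(u)\equiv\frac{v_2}{Nu_2}-\frac{q(u,(1,0))}{Nu_2\,q(u)}\equiv\frac{\bar u_1}{Nu_2}+O\Bigl(\frac1{|u|}\Bigr)\pmod1 .
\]

\subsubsection*{Equidistribution modulo $1$}
For fixed $u_2\neq0$, the conditions $u\in\cF$ and $q(u)\leqslant X$ say that $u_1$ lies in a union of $O(1)$ intervals of length $O(\sqrt X)$. The other conditions on $u_1$ are those of Lemma \ref{le:kloosterman} with $c=N|u_2|$. Since $\sum_{u\in\cU}|u|^{-1}\ll\sqrt X$, we get for $h\geqslant1$
\[
\sum_{u\in\cU}e(h\theta(u))\ll h\sqrt X+\sum_{0<|u_2|\ll\sqrt X}h^{1/4}\frac{\sqrt X}{|u_2|}\,|u_2|^{3/4+\varepsilon}\ll hX^{1/2}+h^{1/4}X^{7/8+\varepsilon}.
\]
The Erd\H{o}s--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN} states that, for any arc $I$ of $\RR/\ZZ$ and any $L\geqslant1$,
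\[
\#\{u\in\cU:\theta(u)\in I\}-|I|\,\#\cU\ll\frac{\#\cU}L+\sum_{1\leqslant h\leqslant L}\frac1h\Bigl|\sum_{u\in\cU}e(h\theta(u))\Bigr|,
\]
with an absolute constant. For $L=X^{1/12}$ the right-hand side is
\[
\ll X^{11/12}+X^{7/12}+X^{43/48+\varepsilon}\ll X^{11/12}.
\]
By \eqref{eq:U}, the number \eqref{eq:wanted} is therefore $\kappa_q|J|X+O(X^{11/12})$. Summing over the orbits proves the proposition, with $\kappa=\sum_q\kappa_q$. \qed

\end{document}
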